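\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Local bounds for Schr\"odinger eigenfunctions]{An elementary proof of local $L^p$ bounds for Schr\"odinger eigenfunctions on $\IS^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivi\`ere proved that Schr\"odinger eigenfunctions on the round $2$-sphere beat Sogge's $L^p$ estimates by a power of the eigenvalue, for $p\neq 6$, near the points where the Radon transform of the potential satisfies two nondegeneracy conditions. We give a short proof based on the recurrence relations for spherical harmonics, Fourier series and van der Corput's lemma. Under the same hypotheses, it gives a better exponent for every $p>2$, including $p=6$.
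\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size of Schr\"odinger eigenfunctions on the unit sphere $\IS^2\subset\IR^3$, equipped with its round metric. We fix a potential $V\in\mathcal{C}^\infty(\IS^2,\IR)$, we write $\Delta$ for the Laplace--Beltrami operator, and we consider the solutions of
\begin{equation}\label{e:schrodinger}
-\Delta\psi_\lambda+V\psi_\lambda=\lambda^2\psi_\lambda,\qquad\lambda^2\in\IR.
\end{equation}
Whatever the potential, they obey Sogge's estimates~\cite{So88}: for $2\leq p\leq\infty$,
$$\|\psi_\lambda\|_{L^p(\IS^2)}\leq C_p(1+|\lambda|)^{\sigma_0(p)}\|\psi_\lambda\|_{L^2(\IS^2)},\qquad \sigma_0(p):=\max\left\{\frac14-\frac1{2p},\frac12-\frac2p\right\}.$$

Rivi\`ere~\cite{Ri} discovered that the potential can lower this exponent locally. His criterion involves the space $G(\IS^2)$ of oriented great circles, which is identified with $\IS^2$ by means of the unit normal vector, and the Radon transform
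$$\cR(V)(\gamma):=\frac1{2\pi}\int_0^{2\pi}V(\gamma(s))\,ds,\qquad\gamma\in G(\IS^2).$$
Let $\operatorname{Crit}(\cR(V))$ be the critical set of this smooth function, $\Gamma_{x_0}\subset G(\IS^2)$ the circle of geodesics passing through $x_0$, and $B_r(x_0)$ the closed geodesic ball of center $x_0$ and radius $r$. We give an elementary proof of his theorem, in the following stronger form.

\begin{theo}\label{t:main}
Suppose that $x_0\in\IS^2$ satisfies
\begin{equation}\label{e:hyp-crit}
\operatorname{Crit}(\cR(V))\cap\Gamma_{x_0}=\emptyset
\end{equation}
and
\begin{equation}\label{e:hyp-morse}
\cR(V)|_{\Gamma_{x_0}}\ \text{is a Morse function.}
\end{equation}
Then there are $r_0,C>0$ such that, for all $2\leq p\leq\infty$ and all solutions of~\eqref{e:schrodinger},
\begin{equation}\label{e:main}
\|\psi_\lambda\|_{L^p(B_{r_0}(x_0))}\leq C(1+|\lambda|)^{\frac16\left(1-\frac2p\right)}\|\psi_\lambda\|_{L^2(\IS^2)}.
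\end{equation}
\end{theo}

\begin{rema}\label{r:compare}
Theorem~1.1 of~\cite{Ri} has the same hypotheses, and the factor in its conclusion is $(\log(2+|\lambda|))^{\varepsilon(p)}(1+|\lambda|)^{\sigma_0(p)-\delta(p)}$, where
$$(\delta(p),\varepsilon(p))=\begin{cases}\left(\frac1{18}\left(1-\frac2p\right),\,2\left(1-\frac2p\right)\right)&\text{if }2\leq p\leq4,\\[4pt] \left(\frac1{18}\left|1-\frac6p\right|,\,0\right)&\text{if }4<p\leq\infty.\end{cases}$$
For every $p\geq2$, one has $\sigma_0(p)\geq\frac14(1-\frac2p)$ and $\delta(p)\leq\frac1{18}(1-\frac2p)$. Therefore
$$\sigma_0(p)-\delta(p)\geq\frac7{36}\left(1-\frac2p\right)\geq\frac16\left(1-\frac2p\right).$$
Thus~\eqref{e:main} implies that theorem in full. It also removes the logarithm and gives a gain at the critical index $p=6$, where the exponent $1/6$ becomes $1/9$.
\end{rema}

\subsection{Earlier and related results}

The works below are the closest to ours, in their statements or in their ideas. None of their results is used in the proof.

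\begin{itemize}
\item \textbf{The original argument.} The proof in~\cite{Ri}, the only earlier one we know of, bounds the mass of $\psi_\lambda$ on balls of radius $\lambda^{-2/9}$. This takes Egorov's theorem for exotic symbols, Weinstein's averaging method, and a study of the Hamiltonian flow of $\cR(V)$. The mass bound is then fed into Sogge's localized estimates~\cite{So16} when $p>6$, and into the Kakeya--Nikodym estimates of Blair and Sogge~\cite{BlSo17} when $p<6$. We keep from~\cite{Ri} the distinction between transverse and tangent points of $\Gamma_{x_0}$. The latter are already interpreted there as caustics.

\item \textbf{Spectral clusters.} That $V$ acts on spherical harmonics of large degree as a quantization of $\cR(V)$ goes back to Weinstein~\cite{W77} and Guillemin~\cite{Gu78}; see also Uribe~\cite{Ur84}. Proposition~\ref{p:matrix} is a concrete version of this fact. It is also an instance of the correspondence between matrix elements and classical Fourier coefficients~\cite[\S48]{LL}, studied for angular momenta in~\cite{BT57}. Pushnitski and Wigman~\cite{PW23} use a comparable model on the circle for Robin eigenvalue clusters on the hemisphere.

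\item \textbf{Joint eigenfunctions.} For quantum completely integrable systems on surfaces, Galkowski and Toth~\cite{GaTo20} obtained the pointwise bound $\cO(\lambda^{1/4})$ under a Morse condition like~\eqref{e:hyp-morse}. See Tacy~\cite{Ta19} for joint quasimodes, and Wu and Xiao~\cite{WX26} for improvements under a rank condition. Factoring a symbol to reach a first order equation, as we do in Section~\ref{s:circle}, is a standard device, used for $L^p$ bounds in~\cite{KTZ,Ta19}.

\item \textbf{Fold caustics.} The exponent $1/6$ is the classical order of growth of a Lagrangian distribution at a fold~\cite{Du74}. Gomes and Wunsch~\cite{GW20} extended such caustic bounds to weakly Lagrangian distributions. For joint eigenfunctions on surfaces of revolution, the fold bound plays a central role in the work of Chabert and Colin de Verdi\`ere~\cite{CCdV25}.
\end{itemize}

\subsection{Strategy of proof}

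By H\"older's inequality, $\|f\|_{L^p}\leq\|f\|_{L^\infty}^{1-2/p}\|f\|_{L^2}^{2/p}$, \emph{it suffices to prove~\eqref{e:main} for $p=\infty$}. So a single pointwise bound handles every $p$. For this to give a gain when $p\leq6$, the pointwise exponent has to be smaller than $1/4$.

In Section~\ref{s:cluster}, we replace $\psi_\lambda$ by one spherical harmonic $u=\sum_m c_mY_\ell^m$. Its value at the north pole is of size $\ell^{1/2}|c_0|$, and $c_0$ is the mean value of $v(\theta)=\sum_mc_me^{im\theta}$. In Section~\ref{s:matrix}, we show that $v$ approximately solves an equation on the circle whose symbol is $\cR(V)$ minus a constant. In Section~\ref{s:circle}, we reduce this equation locally to a first order one, and we deduce that $c_0=\cO(\ell^{-1/3})$. This gives the exponent $\frac12-\frac13=\frac16$. Other points are reached by rotating the potential.

\section{Reduction to a spherical harmonic}\label{s:cluster}

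Let $(Y_j^m)_{|m|\leq j}$ be the usual orthonormal basis of spherical harmonics, with the Condon--Shortley signs. It satisfies
$$-\Delta Y_j^m=j(j+1)Y_j^m,\qquad LY_j^m=imY_j^m,\qquad\text{where }L:=x_1\partial_{x_2}-x_2\partial_{x_1}.$$
We write $\langle f,g\rangle=\int_{\IS^2}f\bar g$, and $E_j$ for the orthogonal projector on the harmonics of degree $j$. At the north pole $N=(0,0,1)$,
\begin{equation}\label{e:pole}
Y_j^0(N)=\sqrt{\frac{2j+1}{4\pi}},\qquad Y_j^m(N)=0\quad\text{for }m\neq0.
\end{equation}
As $E_j$ commutes with rotations, it follows that $\|E_jf\|_{L^\infty}\leq\sqrt{2j+1}\,\|E_jf\|_{L^2}$.

\begin{lemm}\label{l:cluster}
Let $M:=\|V\|_{L^\infty}$ and let $\psi_\lambda$ be an $L^2$-normalized solution of~\eqref{e:schrodinger}. Then $\lambda^2=\ell(\ell+1)+\mu$ for some integer $\ell\geq0$ and some $\mu\in[-M,M]$, and $u:=E_\ell\psi_\lambda$ satisfies
$$\|\psi_\lambda-u\|_{L^\infty}\leq C,\qquad\|E_\ell(V-\mu)u\|_{L^2}\leq\frac{C}{\ell+1},$$
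where $C$ depends only on $M$.
\end{lemm}

\begin{proof}
Since $\|(-\Delta-\lambda^2)\psi_\lambda\|_{L^2}\leq M$, some eigenvalue $\ell(\ell+1)$ of $-\Delta$ lies within $M$ of $\lambda^2$. Set $f:=(\mu-V)\psi_\lambda=(-\Delta-\ell(\ell+1))\psi_\lambda$. Then $\|f\|_{L^2}\leq2M$ and
\begin{equation}\label{e:gap}
E_jf=(j-\ell)(j+\ell+1)E_j\psi_\lambda.
\end{equation}
Using $\sqrt{2j+1}\leq j+\ell+1$ and the Cauchy--Schwarz inequality, we get
$$\|\psi_\lambda-u\|_{L^\infty}\leq\sum_{j\neq\ell}\frac{\|E_jf\|_{L^2}}{|j-\ell|}\leq C.$$
Equation~\eqref{e:gap} also gives $\|\psi_\lambda-u\|_{L^2}\leq2M/(\ell+1)$ and $E_\ell f=0$. Hence $E_\ell(V-\mu)u=E_\ell(V-\mu)(u-\psi_\lambda)$ has norm at most $4M^2/(\ell+1)$.
\end{proof}

If $\ell<8$, the lemma shows that $\|\psi_\lambda\|_{L^\infty}\leq C$. We may thus assume that $\ell\geq8$, and we set $h:=1/\ell$.

\section{Reduction to an equation on the circle via recurrence relations}\label{s:matrix}

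We give $\IT:=\IR/2\pi\IZ$ and $\IT^2$ their Haar probability measures. The Fourier coefficients in $\theta\in\IT$ of functions $v(\theta)$ and $a(\theta,\xi)$ are denoted by $\hat v(k)$ and $\hat a(k,\xi)$.

\subsection{Recurrence relations and great circles}

We start from the classical identities~\cite[Ch.~5]{VMK}
\begin{equation}\label{e:recurrence}
\begin{aligned}
x_3Y_\ell^m&=\sqrt{\tfrac{(\ell-m+1)(\ell+m+1)}{(2\ell+1)(2\ell+3)}}\,Y_{\ell+1}^m+\sqrt{\tfrac{(\ell-m)(\ell+m)}{(2\ell-1)(2\ell+1)}}\,Y_{\ell-1}^m,\\
(x_1\pm ix_2)Y_\ell^m&=\mp\sqrt{\tfrac{(\ell\pm m+1)(\ell\pm m+2)}{(2\ell+1)(2\ell+3)}}\,Y_{\ell+1}^{m\pm1}\pm\sqrt{\tfrac{(\ell\mp m)(\ell\mp m-1)}{(2\ell-1)(2\ell+1)}}\,Y_{\ell-1}^{m\pm1}.
\end{aligned}
\end{equation}
Replace the coefficients by their limits as $\ell\to\infty$ and $m/\ell\to\xi\in(-1,1)$, the shifts in $\ell$ by $e^{\pm is}$, and the shifts in $m$ by $e^{\pm i\theta}$. This leads us to define $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ by
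\begin{equation}\label{e:gamma}
\begin{aligned}
\gamma_3&=\tfrac{\sqrt{1-\xi^2}}2\,e^{is}+\tfrac{\sqrt{1-\xi^2}}2\,e^{-is},\\
\gamma_1\pm i\gamma_2&=\mp\tfrac{1\pm\xi}2\,e^{is}e^{\pm i\theta}\pm\tfrac{1\mp\xi}2\,e^{-is}e^{\pm i\theta}.
\end{aligned}
\end{equation}
In real form,
$$\gamma=\cos s\,\left(-\xi\cos\theta,-\xi\sin\theta,\sqrt{1-\xi^2}\right)+\sin s\,(\sin\theta,-\cos\theta,0).$$
So $s\mapsto\gamma$ is the unit speed great circle with normal $(\sqrt{1-\xi^2}\cos\theta,\sqrt{1-\xi^2}\sin\theta,\xi)$. In other words, $(\theta,\xi)\in\IT\times(-1,1)$ are cylindrical coordinates on $G(\IS^2)$, in which $\Gamma_N=\{\xi=0\}$. From now on, Radon transforms are written in these coordinates.

\subsection{The matrix of the potential}

\begin{prop}\label{p:matrix}
There is $C>0$ such that, for $\ell\geq8$, $|m|\leq\ell/2$ and $|n|\leq\ell$,
$$\left|\langle VY_\ell^n,Y_\ell^m\rangle-\widehat{\cR(V)}(m-n,hm)\right|\leq\frac{Ch}{1+(m-n)^2}.$$
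The same constant works for all the rotated potentials $V\circ\rho$, $\rho\in SO(3)$.
\end{prop}

\begin{proof}
Fix $\ell$ and $m$, take $\xi=hm$, and view $\gamma$ as a function of $(s,\theta)\in\IT^2$. Let $e_{j,k}:=e^{i(js+k\theta)}$, and define an operator $J:L^2(\IT^2)\to L^2(\IS^2)$ of norm $1$ by
$$Je_{j,k}:=Y_{\ell+j}^{m+k}\quad\text{if }|m+k|\leq\ell+j,\qquad Je_{j,k}:=0\quad\text{otherwise}.$$
We compare multiplication by a function $W$ on $\IS^2$ with multiplication by $W\circ\gamma$ on $\IT^2$.

We begin with the coordinate functions. For $\alpha=1,2,3$, set $D_\alpha f:=x_\alpha Jf-J(\gamma_\alpha f)$. We claim that
$$\|D_\alpha e_{j,k}\|_{L^2}\leq Ch(1+|j|+|k|),$$
with an absolute constant. If $|j|+|k|>\ell/8$, this holds because $\|D_\alpha\|\leq2$. Otherwise, write~\eqref{e:recurrence} at the index $(\ell+j,m+k)$. After multiplication by $h$, each linear factor under the square roots lies in $[1/4,3]$, and equals $1\pm\xi$ or $2$ up to $\cO(h(1+|j|+|k|))$. The coefficients therefore agree with those of~\eqref{e:gamma} up to an error of this size, which proves the claim. Summing Fourier series and using the Cauchy--Schwarz inequality, we obtain
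\begin{equation}\label{e:D}
\|D_\alpha f\|_{L^2(\IS^2)}\leq Ch\|f\|_{H^3(\IT^2)}.
\end{equation}

Next, for $y\in\IR^3$ and $0\leq t\leq1$,
$$\frac{d}{dt}\left(e^{ity\cdot x}J\big(e^{i(1-t)y\cdot\gamma}\big)\right)=ie^{ity\cdot x}\sum_{\alpha=1}^3y_\alpha D_\alpha\big(e^{i(1-t)y\cdot\gamma}\big).$$
By~\eqref{e:D}, the right side has norm at most $Ch(1+|y|)^4$. Since $J1=Y_\ell^m$, integration in $t$ gives
$$\big\|e^{iy\cdot x}Y_\ell^m-J\big(e^{iy\cdot\gamma}\big)\big\|_{L^2}\leq Ch(1+|y|)^4.$$
If $W\in\mathcal{C}_c^\infty(\IR^3,\IR)$ has Fourier transform $\mathcal{F}W$, then Fourier inversion yields
$$\|WY_\ell^m-J(W\circ\gamma)\|_{L^2}\leq C_Wh,\qquad C_W:=C\int_{\IR^3}(1+|y|)^4|\mathcal{F}W(y)|\,dy.$$
Now $\langle J(W\circ\gamma),Y_\ell^n\rangle$ is the coefficient of $e_{0,n-m}$ in $W\circ\gamma$. As the average of $W\circ\gamma$ in $s$ is $\cR(W)$, this coefficient is $\widehat{\cR(W)}(n-m,hm)$. Taking complex conjugates, we find
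\begin{equation}\label{e:matrix-W}
\left|\langle WY_\ell^n,Y_\ell^m\rangle-\widehat{\cR(W)}(m-n,hm)\right|\leq C_Wh.
\end{equation}

Finally, extend $V$ to an element of $\mathcal{C}_c^\infty(\IR^3,\IR)$ and take $W=V-L^2V$. Each of the two terms in~\eqref{e:matrix-W} is then $1+(m-n)^2$ times the corresponding term for $V$. For the first one, integrate by parts. For the second one, use $\cR(LV)=\partial_\theta\cR(V)$, which holds because increasing $\theta$ rotates $\gamma$ about the $x_3$-axis. This proves the estimate. It is uniform in $\rho$ because the functions $V\circ\rho$ are supported in a fixed ball and their derivatives of each order are uniformly bounded.
\end{proof}

\subsection{The equation on the circle}

Given $a\in\mathcal{C}^\infty(\IT\times\IR)$ and a trigonometric polynomial $v$, we define $\Op(a)v$ through its Fourier coefficients:
\begin{equation}\label{e:op}
\widehat{\Op(a)v}(m):=\sum_{n\in\IZ}\hat a(m-n,hm)\hat v(n)=\frac1{2\pi}\int_0^{2\pi}a(\theta,hm)v(\theta)e^{-im\theta}d\theta.
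\end{equation}
A symbol $a(\theta)$ acts by multiplication, and a symbol $a(\xi)$ multiplies $\hat v(m)$ by $a(hm)$. Fix a real cutoff $\kappa\in\mathcal{C}_c^\infty((-1/2,1/2))$ which equals $1$ near $0$.

\begin{lemm}\label{l:equation}
With the notation of Lemma~\ref{l:cluster}, set
$$v(\theta):=\sum_{|n|\leq\ell}\langle u,Y_\ell^n\rangle e^{in\theta},\qquad F(\theta,\xi):=\kappa(\xi)\big(\cR(V)(\theta,\xi)-\mu\big).$$
Then
$$\|v\|_{L^2}\leq1,\qquad\|\Op(F)v\|_{L^2}\leq Ch,\qquad|\psi_\lambda(N)|\leq C+Ch^{-\frac12}|\hat v(0)|,$$
and the same constant works for all the potentials $V\circ\rho$.
\end{lemm}

\begin{proof}
The first bound is Bessel's inequality, and the third follows from Lemma~\ref{l:cluster} and~\eqref{e:pole}. By Proposition~\ref{p:matrix}, for $|m|\leq\ell/2$,
$$\left|\widehat{\Op(F)v}(m)\right|\leq C\left|\langle(V-\mu)u,Y_\ell^m\rangle\right|+Ch\sum_n\frac{|\hat v(n)|}{1+(m-n)^2},$$
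and the left side vanishes for the other values of $m$. Both terms on the right are $\cO(h)$ in the norm of square summable sequences, by Lemma~\ref{l:cluster} and by Young's convolution inequality respectively.
\end{proof}

\section{Mean value estimates using first order equations}\label{s:circle}

It remains to bound $\hat v(0)$. We let the symbol depend on a parameter, which will account for both $\rho$ and $\mu$.

\begin{prop}\label{p:circle}
Let $Z$ be a manifold, and let $F_z(\theta,\xi)$ be a smooth real function of $(z,\theta,\xi)\in Z\times\IT\times\IR$ which vanishes for $|\xi|\geq1$. Let $z_0\in Z$ be such that, for every $\theta\in\IT$,
\begin{equation}\label{e:hyp-F}
\partial_\theta F_{z_0}(\theta,0)=0\quad\Longrightarrow\quad\partial_\xi F_{z_0}(\theta,0)\neq0\ \text{ and }\ \partial_\theta^2F_{z_0}(\theta,0)\neq0.
\end{equation}
Then there is $C>0$ such that, for all $z$ in a neighborhood of $z_0$, all $0<h\leq1$ and all trigonometric polynomials $v$,
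\begin{equation}\label{e:mean}
|\hat v(0)|\leq Ch^{\frac13}\left(\|v\|_{L^2}+h^{-1}\|\Op(F_z)v\|_{L^2}\right).
\end{equation}
\end{prop}

Let us first deduce the theorem from this statement.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $x_0=N$ and $\|\psi_\lambda\|_{L^2}=1$. Take
$$Z:=SO(3)\times\IR,\qquad F_{\rho,\mu}(\theta,\xi):=\kappa(\xi)\big(\cR(V\circ\rho)(\theta,\xi)-\mu\big).$$
Since $\Gamma_N=\{\xi=0\}$, hypotheses~\eqref{e:hyp-crit} and~\eqref{e:hyp-morse} say exactly that~\eqref{e:hyp-F} holds at $z_0=(\operatorname{Id},\mu)$, for every $\mu$. By compactness, \eqref{e:mean} holds with one constant for all $\mu\in[-M,M]$ and all $\rho$ in some neighborhood of the identity. The corresponding points $\rho N$ cover a ball $B_{r_0}(x_0)$. Now $\psi_\lambda\circ\rho$ solves~\eqref{e:schrodinger} with the potential $V\circ\rho$, so Lemma~\ref{l:equation} and~\eqref{e:mean} give
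$$|\psi_\lambda(\rho N)|\leq C+Ch^{-\frac12}h^{\frac13}\leq C'\ell^{\frac16}.$$
As $\ell^2\leq|\lambda|^2+M$, this is~\eqref{e:main} for $p=\infty$. H\"older's inequality gives the other values of $p$.
\end{proof}

The rest of this section proves Proposition~\ref{p:circle}. By homogeneity, we may assume that $\|v\|_{L^2}\leq1$ and $\|\Op(F_z)v\|_{L^2}\leq h$, and we must show that $|\hat v(0)|\leq Ch^{1/3}$.

\subsection{A product rule}

For $a\in\mathcal{C}^\infty(\IT\times\IR)$, set
$$[a]:=\sum_{k\in\IZ}\sup_{\xi\in\IR}|\hat a(k,\xi)|\leq C\left(\|a\|_{L^\infty}+\|\partial_\theta^2a\|_{L^\infty}\right).$$

\begin{lemm}\label{l:product}
Let $a\in\mathcal{C}^\infty(\IT\times\IR)$ and $b\in\mathcal{C}_c^\infty(\IT\times\IR)$. In the operator norm of $L^2(\IT)$,
$$\|\Op(a)\|\leq[a],\qquad\|\Op(a)\Op(b)-\Op(ab)\|\leq h\,[\partial_\theta a]\,[\partial_\xi b].$$
\end{lemm}

\begin{proof}
The first bound is Young's inequality applied to~\eqref{e:op}. In the Fourier basis, the $(m,n)$ entry of $\Op(a)\Op(b)-\Op(ab)$ is
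$$\sum_k\hat a(m-k,hm)\left(\hat b(k-n,hk)-\hat b(k-n,hm)\right).$$
By the mean value inequality, its modulus is at most
$$h\sum_k\sup_\xi\big|\widehat{\partial_\theta a}(m-k,\xi)\big|\,\sup_\xi\big|\widehat{\partial_\xi b}(k-n,\xi)\big|,$$
and Young's inequality applies again.
\end{proof}

\subsection{Local analysis along $\{\xi=0\}$}

Fix $\theta_0\in\IT$. We shall find an open arc $I\ni\theta_0$ and a box $\Omega=I\times(-\epsilon,\epsilon)$, with $0<\epsilon\leq1$, such that
\begin{equation}\label{e:local}
|\hat w(0)|\leq C_\chi h^{\frac13}\qquad\text{for }w:=\Op(\chi)v,\quad\chi\in\mathcal{C}_c^\infty(\Omega).
\end{equation}
Here and below, $z$ ranges over a small compact neighborhood of $z_0$. All symbols are smooth in $(z,\theta,\xi)$, so the constants do not depend on $z$. Note that $\|w\|_{L^2}\leq C$ and that $\hat w(m)=0$ for $|m|\geq1/h$.

Suppose that $q_z$ is a symbol such that $[\partial_\theta q_z]\leq C$, and such that $q_z=G_zF_z$ on $\Omega$ for some smooth function $G_z$. Then $q_z\chi=(\chi G_z)F_z$, and two applications of Lemma~\ref{l:product} give
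$$\Op(q_z)\Op(\chi)=\Op(\chi G_z)\Op(F_z)+\cO_{L^2\to L^2}(h).$$
Applying this to $v$, we get
\begin{equation}\label{e:q}
\|\Op(q_z)w\|_{L^2}\leq Ch.
\end{equation}
We are thus free to replace $F_z$ by a convenient multiple. If $F_{z_0}(\theta_0,0)\neq0$, we can take $q_z=1$ on a small box, and~\eqref{e:local} follows at once. If $F_{z_0}(\theta_0,0)=0$, there are two cases.

\subsubsection{The transverse case}

Suppose that $\partial_\theta F_{z_0}(\theta_0,0)\neq0$. By the implicit function theorem and Taylor's formula, on a small box $F_z$ is the product of $\theta-g_z(\xi)$ and a smooth nonvanishing function, where $g_z$ is smooth and real. After shrinking the box, we can assume that $g_z$ is defined on all of $\IR$. Then~\eqref{e:q} holds for $q_z=e^{i\theta}-e^{ig_z(\xi)}$. It says that the numbers
$$d_m:=\hat w(m-1)-e^{ig_z(hm)}\hat w(m)$$
satisfy $\sum_m|d_m|^2\leq Ch^2$. Since $|\hat w(m-1)|\leq|\hat w(m)|+|d_m|$, the Cauchy--Schwarz inequality gives
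$$|\hat w(0)|\leq\sum_{m=1}^{\lceil1/h\rceil}|d_m|\leq Ch^{\frac12},$$
which is better than~\eqref{e:local}.

\subsubsection{The tangent case}\label{ss:tangent}

Suppose that $\partial_\theta F_{z_0}(\theta_0,0)=0$. By~\eqref{e:hyp-F}, $\partial_\xi F_{z_0}(\theta_0,0)\neq0$. So, on a small box, $F_z$ is the product of $\xi-g_z(\theta)$ and a smooth nonvanishing function, where $g_z$ can be taken smooth and real on all of $\IT$. Setting $\xi=0$, we see that $g_{z_0}$ vanishes at $\theta_0$ to the same order as $F_{z_0}(\cdot,0)$. By~\eqref{e:hyp-F}, this order is exactly two. After shrinking $I$ and the neighborhood of $z_0$, we therefore have $|g_z''|\geq c>0$ on $I$.

With $q_z=\xi-g_z(\theta)$, estimate~\eqref{e:q} reads
$$\|-ihw'-g_zw\|_{L^2}\leq Ch.$$
On $I$, let $S$ be a primitive of $g_z$ and write $w=e^{iS/h}f$. Then $\|f\|_{L^2(I)}+\|f'\|_{L^2(I)}\leq C$, and hence $\|f\|_{L^\infty(I)}+\|f'\|_{L^1(I)}\leq C$. We now use van der Corput's lemma~\cite[Ch.~VIII, \S1.2]{St93}: if $S$ and $f$ are smooth on a bounded interval $I$, if $S$ is real, and if $|S^{(k)}|\geq c>0$ on $I$ for some $k\geq2$, then
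\begin{equation}\label{e:vdc}
\left|\int_Ie^{iS/h}f\,d\theta\right|\leq C_k\left(\frac hc\right)^{\frac1k}\left(\|f\|_{L^\infty(I)}+\|f'\|_{L^1(I)}\right).
\end{equation}
Taking $k=3$ gives $|\int_Iw\,d\theta|\leq Ch^{1/3}$.

To treat the rest of the circle, pick $\eta\in\mathcal{C}^\infty(\IT)$ with $\eta=1$ outside $I$ and $\eta\chi=0$. By Lemma~\ref{l:product}, $\|\eta w\|_{L^2}=\|\Op(\eta)\Op(\chi)v\|_{L^2}\leq Ch$. So $\IT\setminus I$ contributes $\cO(h)$ to $\hat w(0)$, and~\eqref{e:local} is proved.

\subsubsection{The conclusion}

Cover $\IT\times\{0\}$ by finitely many of the above boxes $\Omega_j$, and intersect the corresponding neighborhoods of $z_0$. Choose $\chi_j\in\mathcal{C}_c^\infty(\Omega_j)$ with $\sum_j\chi_j(\theta,0)=1$ on $\IT$. By~\eqref{e:op} with $m=0$ and by~\eqref{e:local},
$$|\hat v(0)|=\Big|\sum_j\widehat{\Op(\chi_j)v}(0)\Big|\leq Ch^{\frac13}.$$
This proves Proposition~\ref{p:circle}, and completes the proof of Theorem~\ref{t:main}.\qed

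\section{Final comments}

\subsection{Tangencies of higher order}

Keep~\eqref{e:hyp-crit}, fix $k\geq2$, and replace~\eqref{e:hyp-morse} by the assumption that, at every point, one of the first $k$ derivatives of $\cR(V)|_{\Gamma_{x_0}}$ is nonzero. Such an extension is suggested in~\cite[\S5.1]{Ri}. Only \S\ref{ss:tangent} changes: $g_{z_0}$ now has a zero of some order $j\leq k$ at $\theta_0$, and we apply~\eqref{e:vdc} with $S^{(j+1)}$. Thus~\eqref{e:main} holds with $\frac12-\frac1{k+1}$ in place of $\frac16$.

\subsection{Optimality}

By Remark~\ref{r:compare}, the exponents of~\cite{Ri} are not optimal for any $p>2$, which answers a question raised in~\cite[\S5.3]{Ri}. We prove no lower bound here, and we do not claim that the exponents in~\eqref{e:main} are optimal.

\end{document}
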